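# On the stability of empirical risk minimization in linear aggregation: a necessary and sufficient small-ball condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Empirical risk minimization (ERM) attains the optimal rate of linear aggregation when the smallest eigenvalue of the empirical Gram matrix is bounded away from zero. We determine when this happens, for every dictionary and every square-integrable design. Up to an arbitrarily small additive error and constant factors, the quantiles of this eigenvalue are given by an explicit, direction-dependent small-ball profile. For a Fourier dictionary with $D$ arbitrary frequencies, stability requires and is ensured by about $D+\beta^{-1}\ln D$ observations. Here $\beta$ is the smallest measure of a set carrying most of the energy of a function in the model. Finally, for well-specified models with bounded leverage and small-ball probability $\beta_0$, we show that about $D\ln(1/\beta_0)$ observations give the optimal rate with an absolute constant, and that this order is sharp.

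**Keywords:** empirical risk minimization, linear aggregation, small-ball property, smallest eigenvalue, Fourier dictionary.

## 1 Introduction

Let $(X,Y)$ take values in $\mathcal X\times\mathbb R$, with $\mathbb EY^2<\infty$. Write $P^X$ for the law of the design, $s_*(X)=\mathbb E[Y|X]$ for the regression function and $\sigma^2(X)=\operatorname{Var}(Y|X)$. We observe $n$ independent copies $(X_i,Y_i)$ of this pair.

In *linear aggregation*, a dictionary spans a model $m\subset L_2(P^X)$ of dimension $D$. The goal is to predict nearly as well as the orthogonal projection $s_m$ of $s_*$ onto $m$. The ERM estimator is

$$\hat s_m\in\arg\min_{s\in m}\frac1n\sum_{i=1}^n(Y_i-s(X_i))^2 .$$

Its excess risk is $\|\hat s_m-s_m\|_2^2$, and the optimal rate for this quantity is $D/n$ [Tsy03].

The central quantity in the analysis of ERM is

$$\lambda_n=\inf_{f\in m,\ \|f\|_2=1}\ \frac1n\sum_{i=1}^nf^2(X_i).$$

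We call ERM *stable* when $\lambda_n$ is bounded away from zero. Stability yields the rate $D/n$ under a second-moment condition on the noise. It is also exactly what is needed to estimate all linear functionals with variance of order $1/n$ (Section 3.1).

There are two classical routes to stability.

- Matrix concentration gives it for $n\gtrsim\|K\|_\infty\ln D$, where $K$ is the leverage function of the model [Rud99, AW02, CDL13]. Since $\|K\|_\infty\ge D$, this always costs a logarithm.
- The small-ball method [Men15, KM15, LM16] and related one-sided arguments [SV13, Yas14, Oli16, Mou22] need only $n\gtrsim D$. Their constants must, however, be uniform over the model and free of the dimension.

Saumard [Sau16] showed that the small-ball constants degenerate for histograms, wavelets and trigonometric polynomials, and recovered the optimal rate in the last case by specific arguments. For Fourier measurements, Lecué and Mendelson [LM17] had pointed to direction-dependent constants as the natural substitute.

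More recent results need fourth moments or boundedness. El Hanchi, Maddison and Erdogdu [EME24] bound the quantiles of $\lambda_n$, with $\ln D$ multiplying a matrix variance. Tropp [Tro25] compares $\lambda_n$ with the smallest eigenvalue of a Gaussian matrix, which then has to be estimated. Logarithm-free bounds are also known under additional smallness conditions on the summands or their inner products [Tro08, BH24]. None of these conditions is necessary for stability.

In Section 2 we give a condition that is necessary and sufficient, for every design. It says that instability has only two causes. A function may put its energy on points whose leverage exceeds $n$. Alternatively, many orthogonal functions may concentrate on small sets, one of which the sample misses. Section 3 draws the consequences for the excess risk and for Fourier dictionaries. The proofs are in Sections 4 and 5.

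## 2 The small-ball method for arbitrary dictionaries

Fix an orthonormal basis $\varphi=(\varphi_1,\dots,\varphi_D)$ of $m$, and identify $m$ with $\mathbb R^D$. The leverage function $K(x)=|\varphi(x)|^2$ does not depend on the basis, and $\mathbb EK(X)=D$. The number $\lambda_n$ is the smallest eigenvalue of

$$G_n=\frac1n\sum_{i=1}^n\varphi(X_i)\varphi(X_i)^T .$$

We write $\preceq$ for the semidefinite order and $a\wedge b=\min(a,b)$.

### 2.1 The classical condition

**Definition 1.** The model satisfies the *small-ball condition* with constants $(\kappa_0,\beta_0)$ if $\mathbb P(|f(X)|\ge\kappa_0\|f\|_2)\ge\beta_0$ for all $f\in m$.

Under this condition, Lecué and Mendelson [LM16] prove the bound

$$\|\hat s_m-s_m\|_2^2\le\Big(\frac{16}{\beta_0\kappa_0^2}\Big)^2\frac{\sigma^2Dx}{n}\tag{1}$$

with probability at least $1-e^{-\beta_0^2n/4}-1/x$. They assume that $n\ge400^2D/\beta_0^2$, and that $\zeta=Y-s_m(X)$ is either bounded by $\sigma$, or independent of $X$ with $\mathbb E\zeta^2\le\sigma^2$. Thus $\beta_0$ enters polynomially in both the rate and the sample size.

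### 2.2 A necessary and sufficient condition

**Definition 2.** For $u>0$ and $\alpha\in(0,1/2]$, the *small-ball profile* of $m$ is

$$\Lambda(u,\alpha)=\min_{1\le k\le D}\ \min_{\substack{f_1,\dots,f_k\in m\\ \text{orthonormal}}}\ \max_{i\le k}\ \mathbb E\Big[\Big(f_i^2(X)\wedge\frac{u}{\ln(k/\alpha)}\Big)\mathbf 1_{K(X)\le u}\Big].$$

Each expectation is an integrated small-ball probability, namely

$$\int_0^{u/\ln(k/\alpha)}\mathbb P\big(f_i^2(X)>t,\ K(X)\le u\big)\,dt .$$

The profile is nondecreasing in $u$ and takes values in $[0,1]$. It tolerates a few sharply peaked directions, but requires more spread from a large orthonormal family.

Let $q_n(\alpha)$ be the largest $t\in[0,1]$ such that $\mathbb P(\lambda_n\ge t)\ge1-\alpha$. Our main result is the following.

**Theorem 3.** *For every $\varepsilon\in(0,1)$ there is $c>0$, depending only on $\varepsilon$, with the following property. For every design, every finite-dimensional model $m\subset L_2(P^X)$, every $n$ and every $\alpha\in[e^{-n},1/2]$,*

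$$\Lambda(cn,\alpha)-\varepsilon\ \le\ q_n(\alpha)\ \le\ \frac{\Lambda(n/c,\alpha)+\varepsilon}{1-\alpha^{1/3}} .\tag{2}$$

*The left inequality holds for all $\alpha\in(0,1/2]$.*

The factor $(1-\alpha^{1/3})^{-1}$ is at most $5$, and tends to $1$ as $\alpha\to0$. Hence ERM is stable with $O(n)$ observations, at confidence $1-\alpha$, **if and only if** $\Lambda(O(n),\alpha)$ is bounded away from zero. No moment beyond the second is assumed, and there is no logarithmic gap between the two sides.

If $\alpha\le1/D$, then $\ln(k/\alpha)\le2\ln(1/\alpha)$. Up to a factor $2$ in $u$, only $k=1$ then matters in Definition 2.

The proof gives $\ln(1/c)=O(\varepsilon^{-1}\ln(2/\varepsilon))$. Because the error in (2) is additive, the theorem does not describe the size of $\lambda_n$ once it tends to zero.

### 2.3 An explicit bound

For bounded leverage, the main step of the proof gives numerical constants.

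**Theorem 4.** *Assume that $K(X)\le\bar K\le n$ almost surely. For all $h\ge1$ and $\alpha\in(0,1/2]$, with probability at least $1-\alpha$,*

$$\lambda_n\ \ge\ \Big(1-\sqrt{\bar K/n}\Big)^2-\sup_{f\in m,\,\|f\|_2=1}\mathbb E\big(f^2(X)-h\big)_+-7\Big(\frac{h\ln(D/\alpha)}n\Big)^{1/3}.$$

When $\bar K=D$, the first term is the Bai–Yin limit for matrices with independent entries [BY93].

Truncated second moments were used by Yaskov [Yas14], and are related to the stable lower bounds of Mendelson [Men17]. Yaskov's bound needs no assumption on $K$, but contains a term $5hD/n$, so the truncation level must be $O(n/D)$. Theorem 4 allows levels of order $n/\ln D$.

## 3 Optimal excess risk bounds

### 3.1 General dictionaries

**Corollary 5.** *Let $\varepsilon,c$ be as in Theorem 3, let $\alpha\in(0,1/2]$, and suppose that $\lambda:=\Lambda(cn,\alpha)-\varepsilon>0$. Put $\zeta=Y-s_m(X)$. For every $x>0$, with probability at least $1-\alpha-1/x$,*

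$$\|\hat s_m-s_m\|_2^2\le\frac{x\,\mathbb E[\zeta^2K(X)]}{\lambda^2n}.$$

*If $\mathbb E[\zeta^2|X]\le\sigma^2$, the right-hand side is at most $\sigma^2Dx/(\lambda^2n)$.*

The last assumption covers both noise conditions of (1).

For a converse, suppose that $s_*\in m$ and that $\sigma^2(X)\equiv\sigma^2$. When $G_n$ is invertible, the conditional covariance of $\hat s_m$ given the design is $\sigma^2G_n^{-1}/n$. Therefore

$$\sup_{f\in m,\,\|f\|_2=1}\operatorname{Var}\big(\langle\hat s_m,f\rangle\,\big|\,X_1,\dots,X_n\big)=\frac{\sigma^2}{n\lambda_n}.$$

So Theorem 3 characterizes the designs for which ERM has the optimal variance $O(\sigma^2/n)$ in all directions simultaneously.

### 3.2 Fourier dictionaries with arbitrary frequencies

For $\kappa\in(0,1)$, set

$$\beta_\kappa=\inf\big\{P^X(B)\ :\ \mathbb E[f^2(X)\mathbf 1_{X\notin B}]\le\kappa\ \text{ for some }f\in m\text{ with }\|f\|_2=1\big\}.$$

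We call $m$ a *Fourier model* if $X$ is uniform on a compact abelian group and $m$ is spanned by the real and imaginary parts of finitely many characters. Such a model is translation invariant, and $K\equiv D$.

**Theorem 6.**

1. *Let $m$ be any model with $K(X)\le\bar K$ almost surely, and let $\alpha\in(0,1/2]$. If*
$$n\ge\Big(\frac{28}\kappa\Big)^3\Big(\bar K+\frac{\ln(D/\alpha)}{\beta_\kappa}\Big),$$
*then $\lambda_n\ge\kappa/2$ with probability at least $1-\alpha$.*
2. *Let $m$ be a Fourier model. If $\lambda_n>8\kappa$ with probability at least $1/2$, then*
$$n\ge\max\Big\{D,\frac{\ln D}{8\beta_\kappa}\Big\}.$$

Thus the sample size needed for stability is of order $D+\beta^{-1}\ln D$, whatever the frequencies. In particular, $O(D)$ observations suffice exactly when no function concentrates on a set much smaller than $(\ln D)/D$.

For the first $D$ frequencies on the circle, the Dirichlet kernel gives $\beta_\kappa\asymp1/D$ at fixed $\kappa$. Stability therefore needs $n\asymp D\ln D$.

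For a contrasting example, take the group $\mathbb Z_N$ with $N\equiv1\pmod 4$ prime, and use the nonzero quadratic residues as frequencies. Then $D=(N-1)/2$. The projection onto $m$ has diagonal entries below $1/2$. By Gauss sums, its other entries are at most $N^{-1/2}$ in modulus. A set of at most $\sqrt N/4$ points thus carries less than $3/4$ of the energy of any function in $m$. Hence $\beta_{1/4}\ge1/(4\sqrt N)$, and $O(D)$ observations suffice.

In this example, some unit functions have fourth moment of order $D$. Moreover, repeated sample points make the largest eigenvalue of $G_n$ diverge when $n\asymp D$. The result is therefore inherently one-sided.

### 3.3 The rate under the classical condition

The excess risk is an average over directions, so it can be optimal even when $\lambda_n$ is small. Consider Assumption (A1) of [Sau16], namely $\|f\|_\infty\le L_0\sqrt D\|f\|_2$ for all $f\in m$. It is equivalent to $K\le L_0^2D$.

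**Theorem 7.** *There is an absolute constant $C$ such that the following holds. Assume that $K(X)\le L_0^2D$ almost surely, and that the small-ball condition holds with $\kappa_0\le1$. Assume also that $s_*\in m$ and $\sigma^2(X)\le\sigma^2$. If $\alpha\in(0,1/2]$ and*

$$n\ge CL_0^2D\ln\frac1{\alpha\kappa_0\beta_0},$$

*then $\|\hat s_m-s_m\|_2^2\le7\sigma^2Dx/n$ with probability at least $1-\alpha-1/x$.*

Compared with (1), the small-ball constants disappear from the rate and enter the sample size only logarithmically. This logarithm is needed.

**Proposition 8.** *There is $p_0>0$ such that, whenever $1/D\le p\le p_0$, some model with $K\equiv D$ and $(\kappa_0,\beta_0)=(1/2,3p/16)$ has*

$$\mathbb P(\lambda_n=0)\ge4/5\qquad\text{for all }n\le\tfrac14D\ln(1/p).$$

We do not obtain a necessary and sufficient condition for the averaged rate $D/n$ alone. That question remains open.

## 4 Proofs related to Section 2

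We use two standard facts about symmetric matrices. The map $H\mapsto\operatorname{tr}e^H$ is nondecreasing for $\preceq$. The Golden–Thompson inequality states that $\operatorname{tr}e^{H+H'}\le\operatorname{tr}(e^He^{H'})$.

### 4.1 Proof of Theorem 4

We prove a more flexible statement.

**Proposition 9.** *Let $x_1,\dots,x_n$ be i.i.d. in $\mathbb R^d$, with $|x_i|^2\le\delta\le1$. Let $\nu$ be $n$ times their common law, and assume that $\Sigma=\int xx^Td\nu\preceq I$. Let $h\ge1/n$, and let $A$ be a symmetric matrix with $\|A\|\le1$ such that*

$$\int\big(\langle\theta,x\rangle^2\wedge h|\theta|^2\big)\,d\nu(x)\ge\theta^TA\theta\qquad\text{for all }\theta\in\mathbb R^d.\tag{3}$$

*Then, for $\alpha\in(0,1/2]$, with probability at least $1-\alpha$,*

$$\sum_{i=1}^nx_ix_i^T\succeq A-\Big(2\sqrt\delta-\delta+7\big(h\ln(d/\alpha)\big)^{1/3}\Big)I .$$

Theorem 4 follows by taking $x_i=\varphi(X_i)/\sqrt n$, $\delta=\bar K/n$, truncation level $h/n$, and $A=\inf_{\|f\|_2=1}\mathbb E[f^2(X)\wedge h]\,I$.

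As in [AW02, BSS12, SV13], we add the observations one at a time and follow a potential. Ours is modelled on Lehner's variational formula for the edge of a free operator [Leh99]. That formula appears in matrix concentration in [BBH23], and Kathuria [Kat26] uses it as a potential for matrix discrepancy.

Here each new matrix $yy^T$ is absorbed into an auxiliary matrix $N$. It then affects the potential only through one-dimensional marginals $\langle a(x),y\rangle^2$. An extra variable $b$ keeps the vectors $a(x)$ bounded, so that these marginals can be truncated and (3) applies.

**Proof.** Put $\ell=\ln(d/\alpha)$ and $\eta=(h\ell)^{1/3}$. We may assume that $\eta\le1/7$, since otherwise the claim is trivial. Set $L=\ell/\eta$ and $\gamma=\eta/(2n+2)$. Note that $L/n\le Lh=\eta^2$, and that (3) implies $A\preceq\Sigma$.

*Step 1: the potential.* For $\tau\in[0,1]$ and $N\succ0$, define

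$$g_\tau(x,N)=\min_{b\ge0}\Big\{\tau\,x^T(N+bI+xx^T)^{-1}x+\frac b\eta\Big\}.$$

Then $0\le g_\tau\le1$ and $g_0=0$. With $\tau_t=1-t/n$ for $t=0,\dots,n$, let

$$H_t(M,N)=N+\int g_{\tau_t}(x,N)\,xx^Td\nu(x)+\frac tnA-M,$$

$$Z_t(M)=\min_{N\succeq\gamma I}\operatorname{tr}e^{LH_t(M,N)} .$$

The minimum is attained because the objective is continuous and coercive. Let $M_t=\sum_{i\le t}x_ix_i^T$.

At $t=0$, choose $N=sI$ with $s=\sqrt\delta-\delta+\gamma$. Then $g_1(x,sI)\le|x|^2/(s+|x|^2)\le\sqrt\delta$. At $t=n$, use $N\succeq0$. These two observations give

$$Z_0(0)\le d\,e^{L(2\sqrt\delta-\delta+\gamma)},\qquad Z_n(M_n)\ge e^{L\lambda_{\max}(A-M_n)}.\tag{4}$$

*Step 2: optimality conditions.* Fix $t<n$ and $M$. Let $N$ be a minimizer, and write $\tau=\tau_t$ and $H=H_t(M,N)$.

The minimizer $b(x)$ in the definition of $g_\tau(x,N)$ is unique. For $x\neq0$ this follows from strict convexity in $b$, and $b(0)=0$. Set

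$$N_x=N+b(x)I+xx^T,\qquad p(x)=x^TN_x^{-1}x\in[0,1),\qquad a(x)=\sqrt\tau\,N_x^{-1}x .$$

The derivative in $b$ of the minimized expression is $1/\eta-|a(x)|^2$. Hence

$$|a(x)|^2\le1/\eta,\quad\text{with equality if }b(x)>0.\tag{5}$$

Since the minimizer is unique, $g_\tau(x,\cdot)$ is differentiable with gradient $-a(x)a(x)^T$, by Danskin's theorem. This gradient is bounded, so we may differentiate under the integral.

Let $\rho=e^{LH}/\operatorname{tr}e^{LH}$ and $r(x)=x^T\rho x$. The gradient in $N$ of $L^{-1}\ln\operatorname{tr}e^{LH}$ is

$$\Gamma=\rho-\int r(x)\,a(x)a(x)^Td\nu(x).$$

Optimality on $\{N\succeq\gamma I\}$ gives $\Gamma\succeq0$ and $\Gamma(N-\gamma I)=0$.

Taking the trace yields $\int r|a|^2d\nu\le1$, which we combine with (5). Also, $\Gamma\preceq\rho\preceq I$, and the range of $\Gamma$ lies in the eigenspace of $N$ for the eigenvalue $\gamma$. We obtain

$$\int r(x)\mathbf 1_{b(x)>0}\,d\nu(x)\le\eta,\qquad\Gamma\preceq\gamma N^{-1}.\tag{6}$$

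Define $w(y)=(1-p(y))\mathbf 1_{b(y)=0}$. When $b(y)=0$, the Sherman–Morrison formula gives $1-p(y)=(1+y^TN^{-1}y)^{-1}$. So, for all $y$,

$$0\le w(y)\le\frac1{1+y^TN^{-1}y},\qquad1-w(y)\le p(y)+\mathbf 1_{b(y)>0}.\tag{7}$$

*Step 3: adding one observation.* Replace $M$ by $M+yy^T$, and use the candidate $N+yy^T$. Keep $b(x)$ unchanged, and put $\tau'=\tau_{t+1}$. The Sherman–Morrison formula gives

$$g_{\tau'}(x,N+yy^T)\le g_\tau(x,N)-\frac{p(x)}n-\frac{\tau'}\tau\,\frac{\langle a(x),y\rangle^2}{1+y^TN_x^{-1}y}.$$

Since $N_x\succeq N$, it follows from (7) that

$$H_{t+1}(M+yy^T,N+yy^T)\preceq H+\Delta,\qquad\Delta=\frac Un-B_y,$$

where

$$U=A-\int p(x)xx^Td\nu(x),\qquad B_y=\frac{\tau'}\tau\,w(y)\int\big(\langle a(x),y\rangle^2\wedge h|a(x)|^2\big)\,xx^Td\nu(x).$$

We have $-2I\preceq U\preceq I$. By (5), $0\preceq B_y\preceq(h/\eta)I$. Thus $L\Delta\preceq I$ and

$$\Delta^2\preceq\frac{2U^2}{n^2}+2B_y^2\preceq\frac8{n^2}I+\frac{2h}\eta B_y .$$

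Apply the Golden–Thompson inequality and the bound $e^s\le1+s+s^2$, valid for $s\le1$. This gives

$$\frac{Z_{t+1}(M+yy^T)}{Z_t(M)}\le1+\frac Ln\big(\operatorname{tr}\rho U+8\eta^2\big)-L(1-2\eta)\operatorname{tr}\rho B_y.\tag{8}$$

*Step 4: the mean gain.* Let

$$\mathcal J=\iint r(x)\,w(y)\big(\langle a(x),y\rangle^2\wedge h|a(x)|^2\big)\,d\nu(x)\,d\nu(y).$$

Then $0\le\mathcal J\le\int r|a|^2d\nu\le1$. For $y$ distributed as $x_1$, we have $\mathbb E\operatorname{tr}\rho B_y=(\tau'/\tau)\mathcal J/n$.

Apply (3) with $\theta=a(x)$ to get

$$\int w(y)\big(\langle a(x),y\rangle^2\wedge h|a(x)|^2\big)d\nu(y)\ge a(x)^TAa(x)-\int(1-w(y))\langle a(x),y\rangle^2d\nu(y).$$

Integrating against $r(x)\,d\nu(x)$ gives

$$\mathcal J\ge\operatorname{tr}(\rho-\Gamma)A-\int(1-w(y))\big(r(y)-y^T\Gamma y\big)\,d\nu(y).$$

Since $\operatorname{tr}\Gamma A\le\operatorname{tr}\Gamma\Sigma=\int y^T\Gamma y\,d\nu$, we deduce from (6) and (7) that

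$$\operatorname{tr}\rho A\le\mathcal J+\int(1-w)r\,d\nu+\int w(y)\,y^T\Gamma y\,d\nu\le\mathcal J+\int pr\,d\nu+\eta+n\gamma .$$

In other words, $\operatorname{tr}\rho U\le\mathcal J+\eta+n\gamma$.

Now average (8) over $y$, using $\tau'/\tau=1-1/(n-t)$ and $\mathcal J\le1$:

$$\mathbb E\,Z_{t+1}(M+x_{t+1}x_{t+1}^T)\le Z_t(M)\exp\Big\{\frac Ln\Big(3\eta+8\eta^2+n\gamma+\frac1{n-t}\Big)\Big\}.$$

*Step 5: conclusion.* Iterate this inequality, and apply (4) and Markov's inequality. With probability at least $1-\alpha$,

$$\lambda_{\max}(A-M_n)\le2\sqrt\delta-\delta+4\eta+8\eta^2+(n+1)\gamma+\frac{1+\ln n}n .$$

As $(\ln2)/n\le\eta^3\le7^{-3}$, we have $(1+\ln n)/n\le2/\sqrt n\le\eta$. Also $8\eta^2\le\frac87\eta$ and $(n+1)\gamma=\eta/2$. The terms following $2\sqrt\delta-\delta$ therefore sum to at most $7\eta$. ∎

### 4.2 Proof of the lower bound in Theorem 3

Proposition 9 charges $\ln D$ in every direction. To charge only $\ln k$ in the $k$ worst directions, we put the problem in block tridiagonal form and apply the proposition to sliding windows of blocks. A decomposition in a similar spirit is used for matrices with independent entries in [LHY18].

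Fix an integer $W\ge10$, and set $\varepsilon=1/W$, $\delta=W^{-W-12}$ and $\lambda=\Lambda(\delta n,\alpha)$. We show that $\lambda_n\ge\lambda-20\varepsilon$ with probability at least $1-\alpha$. This proves the claim after renaming $\varepsilon$.

We may assume that $\lambda\ge20\varepsilon$. Taking $k=D$ in Definition 2 then shows that

$$\ln(D/\alpha)\le\delta n/\lambda\le W\delta n.\tag{9}$$

Let $x_l=n^{-1/2}\varphi(X_l)\mathbf 1_{K(X_l)\le\delta n}$, and define $\nu$ and $\Sigma$ as in Proposition 9. Then $|x_l|^2\le\delta$, $\Sigma\preceq I$, and $G_n\succeq M:=\sum_lx_lx_l^T$. Put

$$\ell=\ln(1/\alpha),\qquad d_j=\exp(W^{j+1}\ell),\qquad h_j=\frac\delta{W^{\max(j,0)}\ell}.$$

*Step 1: exceptional subspaces.* For every $j\ge1$, there is a subspace $V_j$ of dimension at most $d_{j-1}$ such that

$$\int\big(\langle\theta,x\rangle^2\wedge h_j\big)\,d\nu\ge\lambda\qquad\text{for all unit }\theta\perp V_j.\tag{10}$$

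Indeed, let $V_j$ be the span of a maximal orthonormal family of vectors violating this inequality. Let $k=\lceil d_{j-1}\rceil$. Since $\delta/\ln(k/\alpha)\le h_j$, Definition 2 shows that the family has fewer than $k$ elements.

For $j\le0$, (10) holds with $V_j=\{0\}$, by the case $k=1$ of the definition.

*Step 2: levels.* Let $J$ be the smallest $j\ge1$ with $d_j\ge D$. We construct nested subspaces $E_j\supset V_j$, with orthogonal projections $\Pi_j$, such that $\dim E_j\le d_j$ for $j\ge1$. Set $E_j=\{0\}$ for $j\le0$ and $E_j=\mathbb R^D$ for $j\ge J$. If $J>1$, set $E_1=V_1$.

The *level* $j(x)$ of a vector $x$ is the smallest $j\in\{1,\dots,J-1\}$ such that $|\Pi_jx|^2>\delta/d_j$. If there is no such $j$, then $j(x)=J$.

Suppose that $E_1,\dots,E_j$ have been constructed, with $j<J$. They determine the set $\{j(x)=j\}$. Since $\int|\Pi_jx|^2d\nu\le d_j$, this set has $\nu$-measure at most $d_j^2/\delta$. Hence

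$$\Sigma_j=\int_{j(x)=j}xx^Td\nu\qquad\text{satisfies}\qquad\operatorname{tr}\Sigma_j\le d_j^2 .$$

Let $F_j$ be the span of the eigenvectors of $\Sigma_j$ with eigenvalue greater than $d_j^{-6}$, so that $\dim F_j\le d_j^8$. If $j+1<J$, set

$$E_{j+1}=E_j+\Sigma E_j+F_j+V_{j+1}.$$

Its dimension is at most $3d_j+d_j^8\le d_j^W=d_{j+1}$.

*Step 3: removing distant components.* Write

$$x=\tilde x+x^+,\qquad\tilde x=\Pi_{j(x)+1}x,\qquad\Sigma^+=\int x^+(x^+)^Td\nu .$$

Level $J$ contributes nothing to $\Sigma^+$. A level $j<J$ contributes a matrix with norm at most $d_j^{-6}$ and trace at most $d_j^2$. Therefore

$$\|\Sigma^+\|_{\rm HS}\le\sum_{j\ge1}d_j^{-2}\le d_1^{-1}\le\varepsilon^2\alpha .$$

It follows that $\mathbb E\sum_{l\ne l'}\langle x_l^+,x_{l'}^+\rangle^2\le\varepsilon^4\alpha^2$. With probability at least $1-\alpha/2$, the off-diagonal part of the Gram matrix of the $x_l^+$ thus has norm at most $\varepsilon^2$. On this event,

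$$\Big\|\sum_lx_l^+(x_l^+)^T\Big\|\le\delta+\varepsilon^2\le2\varepsilon^2.\tag{11}$$

Let $\tilde\Sigma=\int\tilde x\tilde x^Td\nu$. We have $\|\Sigma^+\|\le\varepsilon^2$, so the triangle inequality in $L_2(\nu)$ gives $\|\tilde\Sigma-\Sigma\|\le3\varepsilon$. The map $s\mapsto|s|\wedge\sqrt{h_j}$ is $1$-Lipschitz, so (10) also holds for $\tilde x$, with $\lambda-2\varepsilon$ in place of $\lambda$.

Set $T=\Sigma-(\lambda-5\varepsilon)I$, and note that $\|T\|\le1$. The last two facts imply

$$\int\big(\langle\theta,\tilde x\rangle^2-h_j|\theta|^2\big)_+d\nu\le\theta^TT\theta\qquad\text{for all }\theta\perp E_j.\tag{12}$$

*Step 4: one window.* For $1-W\le i\le J-1$, let $\chi_i(x)$ be the indicator of $i<j(x)\le i+W$. Define

$$\tilde M_i=\sum_l\chi_i(x_l)\tilde x_l\tilde x_l^T,\qquad\tilde\Sigma_i=\mathbb E\tilde M_i,\qquad R_i=\Pi_{i+W+1}-\Pi_i,$$

$$Q_i=\tilde\Sigma_i+2R_i+d_i^{-1/2}\Pi_i,\qquad A_i=\tilde\Sigma_i-(1+\varepsilon)R_iTR_i .$$

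These matrices act on $E_{i+W+1}$. On that space, $Q_i$ is positive definite and $-Q_i\preceq A_i\preceq Q_i$. If the space is $\{0\}$, there is nothing to prove.

If $\chi_i(x)=1$, then $\tilde x\in E_{i+W+1}$ and $|\Pi_i\tilde x|^2\le\delta/d_i$. Hence $\tilde x^TQ_i^{-1}\tilde x\le2\delta$.

Take $\theta\in E_{i+W+1}$ with $\theta^TQ_i\theta=1$, and $x$ with $\chi_i(x)=1$. For $i\ge1$,

$$\langle\Pi_i\theta,\tilde x\rangle^2\le\delta d_i^{-1/2}\le h_i ,$$

and for $i\le0$ the left-hand side is zero. Therefore

$$\langle\theta,\tilde x\rangle^2\le(1+\varepsilon)\langle R_i\theta,\tilde x\rangle^2+(1+1/\varepsilon)h_i .$$

Put $h_i'=\max(4Wh_i,1/n)$. Since $|R_i\theta|\le1$, we obtain

$$\big(\langle\theta,\tilde x\rangle^2-h_i'\big)_+\le(1+\varepsilon)\big(\langle R_i\theta,\tilde x\rangle^2-h_i|R_i\theta|^2\big)_+ .$$

As $R_i\theta\perp E_i$, inequality (12) now gives

$$\int\chi_i(x)\big(\langle\theta,\tilde x\rangle^2\wedge h_i'\big)\,d\nu\ge\theta^TA_i\theta .$$

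So Proposition 9 applies to the vectors $\chi_i(x_l)Q_i^{-1/2}\tilde x_l$ and the matrix $Q_i^{-1/2}A_iQ_i^{-1/2}$. We use it with parameters $2\delta$, $h_i'$ and $\alpha_i=\alpha2^{-(i+W+1)}$.

To estimate the error, note that

$$\ln(\dim E_{i+W+1}/\alpha_i)\le2W^{i+W+2}\ell .$$

The definition of $J$ and (9) give

$$W^{i+1}\ell\le W^J\ell\le W\ln(D/\alpha)\le W^2\delta n .$$

For either value of the maximum defining $h_i'$, we conclude that

$$h_i'\ln(\dim E_{i+W+1}/\alpha_i)\le8\delta W^{W+3}=8W^{-9}.$$

The error in Proposition 9 is then at most $2\sqrt{2\delta}+14W^{-3}\le\varepsilon$. Since $\sum_i\alpha_i\le\alpha/2$, with probability at least $1-\alpha/2$,

$$\tilde M_i\succeq A_i-\varepsilon Q_i\qquad\text{for all }i.\tag{13}$$

*Step 5: averaging the windows.* Every level belongs to exactly $W$ windows. Thus $\sum_i\tilde\Sigma_i=W\tilde\Sigma$ and $\sum_i\tilde M_i=W\tilde M$, where $\tilde M=\sum_l\tilde x_l\tilde x_l^T$.

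Let $\pi_j=\Pi_j-\Pi_{j-1}$ for $1\le j\le J$. Since $\Sigma E_j\subset E_{j+1}$, the matrix $T$ is block tridiagonal with respect to these projections. The block $\pi_1$ occurs in $W$ of the $R_i$, and every other block occurs in $W+1$ of them. Two consecutive blocks occur together exactly $W$ times. Hence

$$\sum_iR_iTR_i=WT+\sum_{j\ge2}\pi_jT\pi_j\preceq WT+I,$$

$$\sum_iQ_i\preceq\big(2W+2(W+1)+1\big)I\preceq5WI .$$

Averaging (13), we obtain

$$\tilde M\succeq\tilde\Sigma-(1+\varepsilon)(T+\varepsilon I)-5\varepsilon I\succeq(\lambda-16\varepsilon)I .$$

Finally, (11) and the triangle inequality give, for every unit vector $\theta$,

$$(\theta^TM\theta)^{1/2}\ge(\lambda-16\varepsilon)^{1/2}-\sqrt2\,\varepsilon .$$

Therefore $\lambda_n\ge\lambda-20\varepsilon$ with probability at least $1-\alpha$. ∎

### 4.3 Proof of the upper bound in Theorem 3

We use the second moment method, in the following form.

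**Lemma 10.** *Let $(B_\omega)$ be a measurable family of sets with $P^X(B_\omega)\le1/4$, and let $\omega,\omega'$ be independent random indices with the same law. Let $\mathbb Q_\omega$ be the law of the design sample conditioned to miss $B_\omega$, and let $\mathbb Q=\mathbb E_\omega\mathbb Q_\omega$. Then every event $\mathcal A$ satisfies*

$$\mathbb P(\mathcal A)\ge\mathbb Q(\mathcal A)^2/\Xi,\qquad\text{where}\quad\Xi=\mathbb E_{\omega,\omega'}\exp\big(2nP^X(B_\omega\cap B_{\omega'})\big).$$

**Proof.** Let $p,p',p''$ be the measures of $B_\omega$, $B_{\omega'}$ and their intersection. Then

$$\mathbb E\Big(\frac{d\mathbb Q}{d\mathbb P}\Big)^2=\mathbb E_{\omega,\omega'}\Big(\frac{1-p-p'+p''}{(1-p)(1-p')}\Big)^n\le\mathbb E_{\omega,\omega'}(1+2p'')^n\le\Xi .$$

The claim follows from the Cauchy–Schwarz inequality. ∎

We may assume that $D\le n$, since otherwise $\lambda_n=0$. Let $c=\varepsilon^2/100$ and $u=n/c$. Let $f_1,\dots,f_k$ attain $\lambda=\Lambda(u,\alpha)$, and set

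$$\ell=\ln(k/\alpha),\qquad B_i=\{f_i^2>u/\ell,\ K\le u\}.$$

Since $\alpha\ge e^{-n}$, we have $\ell\le2n$. Thus $P^X(B_i)\le c\ell/n\le2c$. We use Lemma 10 with a uniform index in $\{1,\dots,k\}$.

*Step 1: the sets overlap little.* Since $\sum_if_i^2\le K$, a point belongs to at most $\ell$ of the sets $B_i$. The numbers $z_{ij}=nP^X(B_i\cap B_j)/(c\ell)$ therefore lie in $[0,1]$, and their average is at most $\ell/k$. By convexity of the exponential,

$$\Xi\le1+\min(1,\ell/k)\,(e^{2c\ell}-1).$$

If $k\le1/\alpha$, this is at most $\alpha^{-4c}$. Otherwise $\ell\le2\ln k$, and

$$\Xi\le1+8c(\ln k)^2k^{4c-1}\le1+18c\le2^{1/4}.$$

In both cases, $\Xi\le\alpha^{-1/4}$.

*Step 2: correcting for points of large leverage.* Fix $i$, put $f=f_i$, and work under $\mathbb Q_i$. The $X_l$ are then i.i.d., with density at most $\varrho=(1-2c)^{-1}$ with respect to $P^X$. Define

$$v_l=\frac{f(X_l)\mathbf 1_{K(X_l)>u}}{K(X_l)}\,\varphi(X_l)\in\mathbb R^D\simeq m,\qquad g=f-\sum_{l=1}^nv_l .$$

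We have $\mathbb E|v_l|^2\le\varrho/u$. For every unit vector $\theta$, the Cauchy–Schwarz inequality gives $|\mathbb E\langle\theta,v_l\rangle|\le\varrho/u$. So any partial sum of the $v_l$ has mean squared norm at most $\varrho c+\varrho^2c^2\le2c$.

Moreover,

$$g(X_j)=f(X_j)\mathbf 1_{K(X_j)\le u}-\Big\langle\sum_{l\ne j}v_l,\varphi(X_j)\Big\rangle .$$

The first term has second moment at most $\varrho\lambda$, because $X_j\notin B_i$. The second has second moment at most $2\varrho c$, by independence.

Since $\|g\|_2^2\ge1-2\|f-g\|_2$, the definition of $\lambda_n$ gives

$$\lambda_n\wedge1\le\frac1n\sum_jg^2(X_j)+(1-\|g\|_2^2)_+\le\frac1n\sum_jg^2(X_j)+2\|f-g\|_2 .$$

Taking expectations and averaging over $i$,

$$\mathbb E_{\mathbb Q}[\lambda_n\wedge1]\le\varrho\big(\sqrt\lambda+\sqrt{2c}\big)^2+2\sqrt{2c}\le\lambda+7\sqrt c\le\lambda+\varepsilon .$$

*Step 3: conclusion.* Let $t=(\lambda+\varepsilon)/(1-\alpha^{1/3})$. There is nothing to prove if $t\ge1$. Otherwise, Markov's inequality gives $\mathbb Q(\lambda_n\le t)\ge\alpha^{1/3}$. By Lemma 10,

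$$\mathbb P(\lambda_n\le t)\ge\alpha^{2/3+1/4}>\alpha .$$

Thus $q_n(\alpha)\le t$. Since $\Lambda$ is monotone in $u$, the smaller of the two constants from Sections 4.2 and 4.3 works on both sides of (2). ∎

## 5 Proofs related to Section 3

**Proof of Corollary 5.** The normal equations read

$$G_n(\hat s_m-s_m)=F,\qquad F=\frac1n\sum_i\zeta_i\varphi(X_i).$$

Since $\mathbb E[\zeta\varphi(X)]=0$, we have $\mathbb E|F|^2=\mathbb E[\zeta^2K(X)]/n$. Now use $\|\hat s_m-s_m\|_2\le|F|/\lambda_n$, Theorem 3 and Markov's inequality. ∎

**Proof of Theorem 6.** For the first part, take $h=1/\beta_\kappa$. For a unit function $f$, the set $\{f^2>h\}$ has measure strictly less than $\beta_\kappa$. Hence $\mathbb E[f^2(X)\wedge h]\ge\kappa$. Theorem 4 then gives

$$\lambda_n\ge\kappa-2\sqrt{\bar K/n}-7\Big(\frac{\ln(D/\alpha)}{\beta_\kappa n}\Big)^{1/3}\ge\frac\kappa2 .$$

For the second part, $n\ge D$ is clear. This already proves the claim if $\beta_\kappa\ge\min(1/8,D^{-1/2})$.

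Otherwise, choose a unit function $f$ and a set $B$ of measure $p\le1/8$ outside which $f$ has energy at most $\kappa$. Apply Lemma 10 to a uniform random translate of $B$.

Two independent translates intersect in a set of measure at most $p$, and of mean measure $p^2$. By convexity, $\Xi\le1+pe^{2np}$. Testing with the corresponding translate of $f$ gives $\mathbb E_{\mathbb Q}\lambda_n\le\kappa/(1-p)$. Hence $\mathbb Q(\lambda_n\le8\kappa)\ge6/7$.

If $n\le\ln(1/p)/(4p)$, it follows that

$$\mathbb P(\lambda_n\le8\kappa)\ge\frac{(6/7)^2}{1+\sqrt p}>\frac12,$$

contrary to the assumption. Letting $p$ tend to $\beta_\kappa$, we get

$$n\ge\frac{\ln(1/\beta_\kappa)}{4\beta_\kappa}\ge\frac{\ln D}{8\beta_\kappa}.\qquad∎$$

**Proof of Theorem 7.** When $G_n$ is invertible, the conditional mean of the excess risk is at most $\sigma^2\operatorname{tr}G_n^{-1}/n$. It therefore suffices to show that $\operatorname{tr}G_n^{-1}\le7D$ with probability at least $1-\alpha$.

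Put $u=\alpha\kappa_0\beta_0/100$ and $\bar K=L_0^2D$. Split the sample into parts of sizes $n'=\lfloor n/2\rfloor\ge n/3$ and $n''=n-n'$. Let $G'$ and $G''$ be their normalized Gram matrices. For $C$ large, $n''\ge D$.

Let $\tau=n'/\bar K$. We have

$$\mathbb Ee^{-\varphi(X)\varphi(X)^T/\bar K}\preceq\Big(1-\frac{1-e^{-1}}{\bar K}\Big)I .$$

Iterating the Golden–Thompson inequality gives $\mathbb E\operatorname{tr}e^{-\tau G'}\le De^{-(1-1/e)\tau}$.

Let $V$ be the span of the eigenvectors of $G'$ with eigenvalue at most $1/2$. For $C$ large,

$$\mathbb E\dim V\le De^{-\tau/8}\le u^5D .$$

So $\dim V\le u^4D$ with probability at least $1-\alpha/2$. Condition on a first part for which this holds.

We now apply the small-ball argument of [Men15, KM15] near $V$ only. Let $\Theta$ be the set of unit vectors within distance $u$ of $V$. Let $\psi$ be the even function that equals $0$ on $[0,\kappa_0/2]$, equals $1$ on $[\kappa_0,\infty)$, and is linear in between. Write $P$ for expectation and $P''$ for the average over the second part. The symmetrization and contraction inequalities [LT91] give

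$$\mathbb E\sup_{\theta\in\Theta\cup\{0\}}(P-P'')\psi(\langle\theta,\varphi\rangle)\le\frac4{\kappa_0}\Big(\sqrt{\frac{\dim V}{n''}}+u\sqrt{\frac D{n''}}\Big)\le\frac{8u}{\kappa_0}\le\frac{\alpha\beta_0}4 .$$

With probability at least $1-\alpha/2$, this supremum is at most $\beta_0/2$. Then $P''\psi(\langle\theta,\varphi\rangle)\ge\beta_0/2$ on $\Theta$, and so

$$\theta^TG_n\theta\ge\tfrac12\theta^TG''\theta\ge\frac{\kappa_0^2\beta_0}{16}\ge u^2\qquad(\theta\in\Theta).$$

For a unit vector $\theta\notin\Theta$, we have $\theta^TG_n\theta\ge\frac13\theta^TG'\theta\ge u^2/6$. Hence $\lambda_n\ge u^2/6$.

Furthermore, $G_n\succeq G'/3$, so all but $\dim V$ eigenvalues of $G_n$ are at least $1/6$. We conclude that

$$\operatorname{tr}G_n^{-1}\le6D+6u^{-2}\dim V\le7D.\qquad∎$$

**Proof of Proposition 8.** Let $m$ be the space of linear forms on $\mathbb R^D$. With probability $1-p$, let $X$ be uniform on $\{\sqrt De_1,\dots,\sqrt De_D\}$. With probability $p$, let it be uniform on $\{-1,1\}^D$. Then $X$ is isotropic and $K\equiv D$. The Paley–Zygmund inequality on the cube gives the stated small-ball constants.

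For $n\le\frac14D\ln(1/p)$, each point $\sqrt De_j$ is missed with probability at least $(1-1/D)^n\ge\sqrt p$. These events are pairwise negatively correlated, and $D\sqrt p\ge p^{-1/2}$. By Chebyshev's inequality, at least $D\sqrt p/2$ of these points are missed, with probability at least $1-4\sqrt p$.

By Markov's inequality, fewer than $D\sqrt p/2$ observations come from the cube, with probability at least $1-\frac12\sqrt p\ln(1/p)$. When both events occur, the sample does not span $\mathbb R^D$. Taking $p_0$ small completes the proof. ∎

## References

[AW02] R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. *IEEE Trans. Inform. Theory* 48, 2002.

[BBH23] A. Bandeira, M. Boedihardjo and R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234, 2023.

[BH24] T. Brailovskaya and R. van Handel. Universality and sharp matrix concentration inequalities. *Geom. Funct. Anal.* 34, 2024.

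[BSS12] J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.

[BY93] Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. *Ann. Probab.* 21, 1993.

[CDL13] A. Cohen, M. Davenport and D. Leviatan. On the stability and accuracy of least squares approximations. *Found. Comput. Math.* 13, 2013.

[EME24] A. El Hanchi, C. Maddison and M. Erdogdu. Minimax linear regression under the quantile risk. *COLT*, 2024.

[Kat26] T. Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison–Singer conjecture. arXiv:2609.18913, 2026.

[KM15] V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.*, 2015.

[Leh99] F. Lehner. Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121, 1999.

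[LHY18] R. Latała, R. van Handel and P. Youssef. The dimension-free structure of nonhomogeneous random matrices. *Invent. Math.* 214, 2018.

[LM16] G. Lecué and S. Mendelson. Performance of empirical risk minimization in linear aggregation. *Bernoulli* 22, 2016.

[LM17] G. Lecué and S. Mendelson. Sparse recovery under weak moment assumptions. *J. Eur. Math. Soc.* 19, 2017.

[LT91] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.

[Men15] S. Mendelson. Learning without concentration. *J. ACM* 62, 2015.

[Men17] S. Mendelson. Extending the scope of the small-ball method. arXiv:1709.00843, 2017.

[Mou22] J. Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50, 2022.

[Oli16] R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166, 2016.

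[Rud99] M. Rudelson. Random vectors in the isotropic position. *J. Funct. Anal.* 164, 1999.

[Sau16] A. Saumard. On optimality of empirical risk minimization in linear aggregation. arXiv preprint, 2016; *Bernoulli* 24, 2018.

[SV13] N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\varepsilon$ moments. *Ann. Probab.* 41, 2013.

[Tro08] J. A. Tropp. The random paving property for uniformly bounded matrices. *Studia Math.* 185, 2008.

[Tro25] J. A. Tropp. Comparison theorems for the minimum eigenvalue of a random positive-semidefinite matrix. arXiv:2501.16578, 2025.

[Tsy03] A. B. Tsybakov. Optimal rates of aggregation. *COLT*, 2003.

[Yas14] P. Yaskov. Lower bounds on the smallest eigenvalue of a sample covariance matrix. *Electron. Commun. Probab.* 19, 2014.
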